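\documentclass[12pt]{amsart}

\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bip}[2]{\bigl\langle #1,#2\bigr\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Pointwise Proof that Induction is Natural}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Echterhoff, Kaliszewski, Quigg and Raeburn proved that Green's bimodules
form a natural transformation between crossed-product functors, and that
Green's Imprimitivity Theorem is a natural equivalence. We give a short
proof of both statements, for arbitrary locally compact groups and closed
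subgroups. Pointwise multiplication identifies the two routes around each
naturality square with a single module of functions. Morphisms need not be
factored, linking algebras do not appear, and the inner products to be
compared have equal integrands.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert bimodules move covariant representations in two directions.
Green's bimodule $X_H^G(B)$ changes the group, from a closed subgroup $H$
to a locally compact group $G$. An equivariant bimodule ${}_AX_B$ changes
the algebra, from $B$ to $A$. Echterhoff, Kaliszewski, Quigg and Raeburn
showed in \cite[Theorem~4.1]{EKQR} that the order of these two operations
does not matter: the square
\begin{equation}\label{intro-square}
\begin{CD}
A\times_\alpha G @>{X_H^G(A)}>> A\times_\alpha H\\
@V{X\times_\gamma G}VV @VV{X\times_\gamma H}V\\
B\times_\beta G @>{X_H^G(B)}>> B\times_\beta H
\end{CD}
\end{equation}
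commutes up to isomorphism when arrows are composed by tensoring. The same
holds when the algebras on the left are replaced by Green's imprimitivity
algebras.

Their proof factors $X$ into a homomorphism and an imprimitivity bimodule.
The first factor requires a calculation with iterated integrals. The second
requires a proposition about corners of modules over linking algebras,
together with an identification of the crossed products of those algebras.
This two-step method is also the one used for later versions of the theorem
\cite[Chapter~4]{Memoir}, \cite[Theorem~3.1]{KQ} and for related
equivalences \cite{HKRW}.

Here we treat $X$ in one step. We show that both routes around
\eqref{intro-square} give the completion of $C_c(G,X)$ in the obvious
extension of Green's inner product. The two identifications come from the
two ways of multiplying a vector $x\in X$ by an algebra-valued function:
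\begin{equation}\label{products}
(x\cdot f)(t)=x\cdot f(t)
\quad\text{and}\quad
(k\star x)(t)=k(t)\cdot\gamma_t(x),
\end{equation}
where $f\in C_c(G,B)$ and $k\in C_c(G,A)$. Neither product involves an
integral, and each has the required inner products because of an identity
between integrands. So once Green's formulas have been written down, there
are no variables to change and no integrals to interchange. Convolutions are
avoided by writing $X\times_\gamma H$ as $X\otimes_B(B\times_\beta H)$: the
second factor then simply acts on the right of a Hilbert module.

Several ingredients have been used before. That description of
crossed-product modules is a well-known form of Kasparov's descent
construction \cite{Kas}, and Buss and Echterhoff use a similar decomposition
for proper actions \cite[\S2]{BE}. The twist by $\gamma_t$ in
\eqref{products} is the one behind the classical tensor product identity for
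induced representations (see \cite{Fell}). A diagonal for
\eqref{intro-square} occurs in \cite{EKQR}, for imprimitivity bimodules, as
a corner of the Green bimodule of a linking algebra. The closest earlier
work we know is that of Miller \cite[\S5]{Mil}, who builds such a diagonal
directly, and uses it to obtain a natural transformation, for
correspondences of \'etale groupoids; the groups covered there are the
discrete ones. What we add is the short argument for all locally compact
groups. It relies on Green's theorem for one system at a time, on the
universal property of crossed products, and on elementary facts about
Hilbert modules. No result of \cite{EKQR} is assumed.

\medskip

Section~\ref{sec-cat} fixes the categories and a notation which covers both
squares at once. In Section~\ref{sec-funct} we use the first product in
\eqref{products} to construct the diagonal. The same construction gives the
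crossed products of bimodules, and shows that they are functorial. In
Section~\ref{sec-nat} the second product completes the proof of the theorem.

\section{The Categories $\C$ and $\A(G)$}
\label{sec-cat}

Throughout, $H$ is a closed subgroup of a locally compact group $G$, Haar
measures are left invariant, and crossed products are full. Nothing is
assumed to be separable. For Hilbert modules we refer to \cite{Lan,RW}.

A \emph{right-Hilbert $A$--$B$ bimodule} is a full Hilbert $B$-module on
which $A$ acts nondegenerately by adjointable operators. An isomorphism of
such bimodules is a unitary which intertwines the left actions. We often use
the fact that a rule which is defined on a set with dense span, preserves
inner products, and has values with dense span, extends to a unitary.

The category $\C$ has $C^*$-algebras as objects, and isomorphism classes
$[{}_AX_B]$ as morphisms from $A$ to $B$. Composition is given by the
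balanced tensor product $X\otimes_BY$, in which
\[
\ip{x\otimes y}{x'\otimes y'}=\bip{y}{\ip{x}{x'}_B\cdot y'}.
\]
The class of an imprimitivity bimodule is invertible in $\C$
\cite[Proposition~3.28]{RW}.

The objects of $\A(G)$ are $C^*$-algebras $(A,\alpha)$ with strongly
continuous actions of $G$. A morphism from $(A,\alpha)$ to $(B,\beta)$ is an
equivariant isomorphism class of pairs $(X,\gamma)$. Here $X$ is a
right-Hilbert $A$--$B$ bimodule, and $\gamma$ is a strongly continuous
linear action of $G$ on $X$ such that
\begin{equation}\label{compat}
\begin{gathered}
\gamma_s(a\cdot x)=\alpha_s(a)\cdot\gamma_s(x),\qquad
\gamma_s(x\cdot b)=\gamma_s(x)\cdot\beta_s(b),\\
\ip{\gamma_s(x)}{\gamma_s(x')}_B=\beta_s(\ip{x}{x'}_B).
\end{gathered}
\end{equation}
Composition is given by the balanced tensor product with the diagonal
action. From now on $(X,\gamma)$ denotes such a pair.

Let $Q$ be either $\CC$ or $C_0(G/H)$. In both cases we regard the elements
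of $Q$ as functions on $G$, set $\tau_s(q)(t)=q(s^{-1}t)$, and write
\[
F(A)=(A\otimes Q)\times_{\alpha\otimes\tau}G.
\]
Thus $F(A)$ is either $A\times_\alpha G$ or Green's imprimitivity algebra.
By the universal property of crossed products \cite[Chapter~2]{Wil}, a
nondegenerate action of $F(A)$ by adjointable operators on a Hilbert module
$Y$ is the same as a \emph{covariant triple}. This consists of commuting
nondegenerate actions of $A$ and $Q$ by adjointable operators, and a strongly
continuous unitary action of $G$, such that
\[
s\cdot(a\cdot y)=\alpha_s(a)\cdot(s\cdot y)
\quad\text{and}\quad
s\cdot(q\cdot y)=\tau_s(q)\cdot(s\cdot y).
\]
A function $g\in C_c(G,A\otimes Q)$ then acts by
\begin{equation}\label{integrated}
g\cdot y=\int_G g(s)\cdot(s\cdot y)\,ds,
\end{equation}
and a unitary intertwines two actions of $F(A)$ exactly when it intertwines
the triples. On $Y=A\times_\alpha G$, the elements $a$ and $s$ act by the
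canonical multipliers $i_A(a)$ and $i_G(s)$.

\begin{lem}\label{diagonal}
If $Y$ is a right-Hilbert $F(B)$--$D$ bimodule, then $X\otimes_BY$ is a
right-Hilbert $F(A)$--$D$ bimodule, on which $a$, $q$ and $s$ send
$x\otimes y$ to
\[
a\cdot x\otimes y,\qquad x\otimes q\cdot y
\qquad\text{and}\qquad\gamma_s(x)\otimes s\cdot y.
\]
\end{lem}

\begin{proof}
The space $X\otimes_BY$ is a right-Hilbert $A$--$D$ bimodule as usual. If
$T$ is a unitary on $Y$ which commutes with $B$, then $1\otimes T$ is
unitary. Each $q$ acts on $Y$ as a linear combination of such unitaries, so
the second formula defines an adjointable operator. The third defines a
unitary, because
\[
\bip{s\cdot y}{\beta_s(\ip{x}{x'}_B)\cdot(s\cdot y')}
=\bip{y}{\ip{x}{x'}_B\cdot y'}.
\]
The conditions for a covariant triple are immediate on elementary tensors.
\end{proof}

\section{Green's Bimodule and Crossed-Product Functors}
\label{sec-funct}

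Put $\rho(h)=\Delta_G(h)^{1/2}\Delta_H(h)^{-1/2}$ for $h\in H$. For
$\xi,\eta\in C_c(G,X)$, define $\ip{\xi}{\eta}$ in
$C_c(H,B)\subset B\times_\beta H$ by
\begin{equation}\label{inner}
\ip{\xi}{\eta}(h)
=\rho(h)\int_G\beta_t^{-1}\bigl(\ip{\xi(t)}{\eta(th)}_B\bigr)\,dt,
\end{equation}
and let $A$, $Q$ and $G$ act on $C_c(G,X)$ by
\begin{equation}\label{actions}
\begin{gathered}
(a\cdot\xi)(t)=a\cdot\xi(t),\qquad (q\cdot\xi)(t)=q(t)\xi(t),\\
(s\cdot\xi)(t)=\gamma_s(\xi(s^{-1}t)).
\end{gathered}
\end{equation}
For the identity bimodule these are Green's formulas, and his theorem reads
as follows \cite[Proposition~3]{Gre}, \cite[Chapter~4]{Wil}.

\begin{thm}[Green]\label{green}
Let $(X,\gamma)=(B,\beta)$. Then $C_c(G,B)$ completes in the inner product
\eqref{inner} to a full Hilbert $(B\times_\beta H)$-module $X_H^G(B)$, and
\eqref{actions} extends to a covariant triple on it. When $Q=C_0(G/H)$, the
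resulting right-Hilbert $F(B)$--$(B\times_\beta H)$ bimodule is an
imprimitivity bimodule.
\end{thm}

The normalization in \cite[\S4]{EKQR} is slightly different. There the inner
product of $f$ and $f'$ is
\[
h\mapsto\Delta_H(h)^{-1/2}\int_G
\beta_t^{-1}\bigl(f(t)^*f'(th)\bigr)\Delta_G(t)^{-1}\,dt,
\]
and the action of $s$ carries a factor $\Delta_G(s)^{1/2}$. The map
$f\mapsto\Delta_G^{-1/2}f$ turns those formulas into ours, so the bimodules
are isomorphic. With our choice, $X_G^G(B)$ is exactly $B\times_\beta G$:
when $H=G$, \eqref{inner} is the convolution $f^**f'$.

We say that $\xi_n\to\xi$ \emph{in $C_c(G,X)$} if the convergence is uniform
and all the supports lie in one compact set. The operations \eqref{actions}
preserve this convergence. If $\xi$ and $\eta$ are supported in a compact
set $K$, then $\ip{\xi}{\eta}$ is supported in $H\cap K^{-1}K$, so there is a
constant $M_K$ such that
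\begin{equation}\label{estimate}
\|\ip{\xi}{\eta}\|_{B\times_\beta H}\le\|\ip{\xi}{\eta}\|_1
\le M_K\|\xi\|_\infty\|\eta\|_\infty.
\end{equation}
The only approximation we need is the following standard one.

\begin{lem}\label{dense}
Let $S$ be a subspace of $C_c(G,X)$ which is closed under multiplication by
$C_c(G)$, and suppose $\{\eta(t):\eta\in S\}$ is dense in $X$ for every
$t\in G$. Then each $\xi\in C_c(G,X)$ is the limit in $C_c(G,X)$ of a
sequence in $S$.
\end{lem}

\begin{proof}
Fix a compact neighborhood $K$ of $\supp\xi$, and let $\epsilon>0$. Cover
$\supp\xi$ by finitely many open sets $V_i\subset K$, on each of which $\xi$
is within $\epsilon$ of some $\eta_i\in S$. Choose $\psi_i\ge0$ in $C_c(G)$,
supported in $V_i$, whose sum is at most $1$ and equals $1$ on $\supp\xi$.
Then $\sum\psi_i\eta_i\in S$ is supported in $K$ and is uniformly within
$\epsilon$ of $\xi=\sum\psi_i\xi$.
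\end{proof}

\begin{prop}\label{right}
The rule $x\cdot f\mapsto x\otimes f$, for $x\in X$ and $f\in C_c(G,B)$,
extends to an embedding of $C_c(G,X)$ as a dense subspace of
$X\otimes_BX_H^G(B)$. On this subspace the inner product is \eqref{inner},
and the covariant triple of Lemma~\ref{diagonal} is \eqref{actions}.
\end{prop}

\begin{proof}
Inserting $\ip{x\cdot f(t)}{x'\cdot f'(th)}_B=f(t)^*\ip{x}{x'}_Bf'(th)$ into
\eqref{inner} gives
\[
\ip{x\cdot f}{x'\cdot f'}=\bip{f}{\ip{x}{x'}_B\cdot f'}
=\ip{x\otimes f}{x'\otimes f'}.
\]
So the rule defines a linear map, preserving inner products, on the span $S$
of the functions $x\cdot f$, and its range is dense. Lemma~\ref{dense}
applies to $S$, because $X\cdot B$ is dense in $X$. By \eqref{estimate}, the
map extends by continuity to $C_c(G,X)$ and still preserves inner products.
It is injective, since $\ip{\xi}{\xi}(e)\ne0$ when $\xi\neq0$. Finally,
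\eqref{actions} sends $x\cdot f$ to
\[
(a\cdot x)\cdot f,\qquad x\cdot(q\cdot f)
\qquad\text{and}\qquad\gamma_s(x)\cdot(s\cdot f).
\]
Thus the two sets of actions agree on $S$, and by continuity on $C_c(G,X)$.
\end{proof}

Take $H=G$ and $Q=\CC$ in the proposition. Then
$X\otimes_B(B\times_\beta G)$ is the completion of $C_c(G,X)$ in the inner
product \eqref{inner} with $\rho=1$. For $g\in C_c(G,A)$ and
$\xi\in C_c(G,X)$, the integral \eqref{integrated} converges uniformly among
functions supported in $(\supp g)(\supp\xi)$, so by \eqref{estimate}
\[
(g\cdot\xi)(t)=\int_Gg(s)\cdot\gamma_s(\xi(s^{-1}t))\,ds.
\]
These are the inner product and left action which define the crossed-product
bimodule in \cite[\S3]{EKQR}, and the right action on a Hilbert module is
determined by its inner product. We may therefore identify
\begin{equation}\label{descent}
X\times_\gamma G=X\otimes_B(B\times_\beta G),
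\end{equation}
with the left action of Lemma~\ref{diagonal}. The same applies to any
locally compact group, and in particular to $H$. Using the external tensor
product $X\otimes Q$, we put
\[
F(X)=(X\otimes Q)\times_{\gamma\otimes\tau}G.
\]

\begin{cor}\label{absorb}
For every right-Hilbert $F(B)$--$D$ bimodule $Y$,
\[
F(X)\otimes_{F(B)}Y\cong X\otimes_BY
\]
as right-Hilbert $F(A)$--$D$ bimodules.
\end{cor}

\begin{proof}
By \eqref{descent}, $F(X)=(X\otimes Q)\otimes_{B\otimes Q}F(B)$. Cancelling
$F(B)$ identifies the left side with $(X\otimes Q)\otimes_{B\otimes Q}Y$, on
which $G$ acts diagonally. The rule
$(x\otimes q)\otimes y\mapsto x\otimes q\cdot y$ preserves inner products
because $B$ and $Q$ commute on $Y$, and its values have dense span. It
visibly intertwines the actions of $A$ and $Q$. It intertwines those of $G$
because $\tau_s(q)\cdot(s\cdot y)=s\cdot(q\cdot y)$.
\end{proof}

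In particular $F(X)\cong X\otimes_BF(B)$. Hence $[F(X)]$ depends only on
$[X,\gamma]$, and $F$ preserves identity morphisms. If $(X',\gamma')$
represents a morphism from $(B,\beta)$ to $(B',\beta')$, then
\begin{align*}
F(X)\otimes_{F(B)}F(X')&\cong X\otimes_BF(X')\\
&\cong X\otimes_BX'\otimes_{B'}F(B')\cong F(X\otimes_BX').
\end{align*}
So $F$ is a functor from $\A(G)$ to $\C$, for either choice of $Q$.
Restricting actions to $H$, and applying the case $Q=\CC$ to that group,
shows that $(A,\alpha)\mapsto A\times_\alpha H$ is a functor too.

\section{Naturality of Green's Bimodule}
\label{sec-nat}

All the terms in the theorem of \cite{EKQR} have now been defined.

\begin{thm}\label{main}
Let $G$ be a locally compact group and $H$ a closed subgroup. As
$(A,\alpha)$ ranges over $\A(G)$, the morphisms $[X_H^G(A)]$ of $\C$ form
\begin{itemize}
\item[(i)] a natural transformation from the functor
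$(A,\alpha)\mapsto A\times_\alpha G$ to the functor
$(A,\alpha)\mapsto A\times_\alpha H$, and
\item[(ii)] a natural equivalence from the functor
$(A,\alpha)\mapsto(A\otimes C_0(G/H))\times_{\alpha\otimes\tau}G$ to the
functor $(A,\alpha)\mapsto A\times_\alpha H$.
\end{itemize}
\end{thm}

The morphisms in (ii) are invertible by Theorem~\ref{green}. What must be
shown is that, for every $(X,\gamma)$ and both choices of $Q$, the square
\begin{equation}\label{square}
\begin{CD}
F(A) @>{X_H^G(A)}>> A\times_\alpha H\\
@V{F(X)}VV @VV{X\times_\gamma H}V\\
F(B) @>{X_H^G(B)}>> B\times_\beta H
\end{CD}
\end{equation}
commutes in $\C$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{absorb}, the route through $F(B)$ is
\[
Z=X\otimes_BX_H^G(B),
\]
and by Proposition~\ref{right}, $Z$ is the completion of $C_c(G,X)$. By
\eqref{descent}, the other route is
\[
W=X_H^G(A)\otimes_{A\times_\alpha H}\bigl(X\otimes_B(B\times_\beta H)\bigr).
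\]
For $k\in C_c(G,A)$, $x\in X$ and $d\in B\times_\beta H$, define
\[
\Psi\bigl(k\otimes(x\otimes d)\bigr)=(k\star x)\cdot d,
\quad\text{where}\quad(k\star x)(t)=k(t)\cdot\gamma_t(x),
\]
and where $d$ acts on the right of the Hilbert module $Z$. We claim that
$\Psi$ extends to an isomorphism of $W$ onto $Z$.

To compare inner products, take a second such tensor
$k'\otimes(x'\otimes d')$. Put $g=\ip{k}{k'}\in C_c(H,A)$, and define
$\varphi\in C_c(H,B)$ by
\[
\varphi(h)=\bip{x}{g(h)\cdot\gamma_h(x')}_B.
\]
By \eqref{compat},
\[
\beta_t^{-1}\Bigl(\bip{k(t)\cdot\gamma_t(x)}{k'(th)\cdot\gamma_{th}(x')}_B\Bigr)
=\bip{x}{\alpha_t^{-1}\bigl(k(t)^*k'(th)\bigr)\cdot\gamma_h(x')}_B.
\]
Integrating over $t$ and multiplying by $\rho(h)$ gives
$\ip{k\star x}{k'\star x'}=\varphi$. So the inner product of the two images
in $Z$ is $d^*\varphi d'$. In $W$, formula \eqref{integrated} gives
\begin{align*}
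\bip{k\otimes(x\otimes d)}{k'\otimes(x'\otimes d')}
&=\bip{x\otimes d}{g\cdot(x'\otimes d')}\\
&=\int_H\bip{x\otimes d}{g(h)\cdot\gamma_h(x')\otimes i_H(h)d'}\,dh\\
&=\int_Hd^*\,i_B(\varphi(h))\,i_H(h)\,d'\,dh
=d^*\varphi d'.
\end{align*}
Thus $\Psi$ preserves inner products.

Since $A$ acts nondegenerately on $X$, Lemma~\ref{dense} applies to the span
of the functions $k\star x$. By \eqref{estimate} this span is dense in $Z$,
and hence so is the span of the elements $(k\star x)\cdot d$. Therefore
$\Psi$ extends to a unitary of $W$ onto $Z$.

On $W$, the algebras $A$ and $Q$ and the group $G$ act through the factor
$k$. Clearly $(a\cdot k)\star x=a\cdot(k\star x)$ and
$(q\cdot k)\star x=q\cdot(k\star x)$, while
\[
\bigl((s\cdot k)\star x\bigr)(t)=\alpha_s(k(s^{-1}t))\cdot\gamma_t(x)
=\gamma_s\bigl(k(s^{-1}t)\cdot\gamma_{s^{-1}t}(x)\bigr)
=\bigl(s\cdot(k\star x)\bigr)(t).
\]
The left actions on $Z$ commute with right multiplication by $d$, so $\Psi$
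intertwines the covariant triples. It is therefore an isomorphism of
right-Hilbert $F(A)$--$(B\times_\beta H)$ bimodules, and \eqref{square}
commutes.
\end{proof}

\begin{rem}
Fullness of $X$ served only to make the bimodules we constructed full. The
proof therefore also applies to the larger categories of \cite{Memoir}, in
which fullness is not required.
\end{rem}

\begin{rem}
Tensor the isomorphism $\Psi$ on the right with a covariant representation
of $(B,H,\beta)$ on a Hilbert space $V$, and apply Corollary~\ref{absorb} to
the group $H$. This gives a unitary equivalence
\[
\Ind_H^G(X\otimes_BV)\cong X\otimes_B\Ind_H^GV
\]
of covariant representations of $(A,G,\alpha)$, which also intertwines the
actions of $C_0(G/H)$. When $A=B=\CC$, the pair $(X,\gamma)$ is a unitary
representation of $G$, and this is the tensor product identity mentioned in
the Introduction. Theorem~\ref{main} is thus that identity with
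coefficients, which explains why the classical twist by $\gamma_t$ is enough
to prove it.
\end{rem}

\end{document}
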